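\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\Q{{\mathcal Q}}
\def\m{{\mathfrak m}}
\def\fa{{\mathfrak a}}
\def\cod{{\rm codim}\,}
\def\Sb{\overline{\Sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Counting Singular Hypersurfaces Up to the G\"ottsche Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

How ample must a linear series be before the number of its members with prescribed singularities is given by the universal formula? Let $L$ be a line bundle on a smooth complex projective variety $X$ of dimension $n\ge 2$, and let $\alpha$ be a list of types of isolated singularities imposing $c$ conditions in all. If $L$ is sufficiently ample, the number of divisors of type $\alpha$ in a general $\P^c\subset |L|$ is a universal polynomial $P_\alpha$ in the Chern numbers of $X$ and $L$. For nodal curves this is G\"ottsche's conjecture \cite{Go,Tz,KST}. For other singularities and in higher dimensions it is due to Li and Tzeng \cite{LT} and Rennemo \cite{Re}; see also \cite{Ka}. The polynomial has a value for every $L$, but that value can be wrong, and even negative. Finding its range of validity is one of the problems in Kleiman's list \cite{Kl}, where it is posed for nodes.

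For nodes on a surface there are good answers. Kool, Shende and Thomas \cite{KST} showed that it is enough for $L$ to be $c$-very ample. Kleiman and Shende \cite{KS} showed that for plane curves of degree $d$ it is enough to have $c\le 2d-2$, the threshold conjectured by G\"ottsche. For other singularities the known hypotheses are much stronger. The theorem of \cite{LT}, for instance, asks for $9$-very ampleness to count cusps, which impose two conditions. Better bounds are known for various types of small codimension \cite{KP,BM}. Kerner \cite[1.0.4]{Ke}, counting plane curves with one singular point, remarked that $c<2d-1$ seems to suffice. For nodal surfaces of degree $d$ in $\P^3$, polynomiality is stated for sufficiently large $d$ \cite{MMSS}.

We show that the nodal bounds hold for all singularities. \emph{In every dimension and for every $\alpha$, the polynomial $P_\alpha$ gives the correct count as soon as $L$ is $c$-very ample} (Corollary~\ref{ample}). For no $c$ is $(c-1)$-very ampleness enough. \emph{For hypersurfaces of degree $d\ge2$ in $\P^n$, it gives the correct count as soon as}
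$$c\le 2d-2\ \ (n=2),\qquad c\le 3d-4\ \ (n=3),\qquad c\le 4d-6\ \ (n\ge 4)$$
(Theorem~\ref{threshold}). The first case proves Kerner's bound, for any number of singular points. For $n\le 4$ these are the largest values of $c$ for which a general $\P^c$ contains no hypersurface with non-isolated singularities. For $n\ge5$ that value is at most $n(d-2)+2$, and we do not know whether the count stays correct that far. The types may be analytic or $\mu$-constant; for curves the latter are the topological types.

We write the count as a Chern number of a tautological bundle on a subvariety of the Hilbert scheme of points. This method is due to G\"ottsche \cite{Go} for nodes and was applied to higher singularities by Russell \cite{Ru}; we use it in the form of \cite{LT}. The difficulty is to show that divisors with worse singularities do not contribute. For example, a first order deformation of a curve that keeps a node must vanish at the node, and one that keeps a cusp must vanish on a scheme of length two. Thus, in a $1$-very ample series, cuspidal curves have codimension two and do not disturb the count of nodal curves. This is the argument of \cite{KST}. To extend it, one needs a scheme of length $c+1$ for every family of degenerate divisors. The classical ideals do not provide one. Topological types of curve singularities are no longer separated by their codimension, since $x^3+y^8$ degenerates to special germs of the type of $x^4+y^6$ \cite{Ru}, and both types have codimension $13$.

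We use instead the singular scheme of the total space of the family. Section 3 shows that its degree over the base goes up whenever the singularities degenerate. Along the way we find that, in every dimension, the tangent space to the $\mu$-constant stratum at a smooth point is an ideal. Section 4 contains the count, together with a criterion for a local deformation of singularities to be realized globally. Section 5 treats projective space, and the last section gives examples, including those showing that the bounds are sharp.

\section{Preliminaries}

Let $R=\C\{x_1,\dots,x_n\}$, with maximal ideal $\m$, and let $R_h=R/\m^{h+1}$. We write $j^hf$ for the class of $f$ in $R_h$ and $(\partial f)$ for the ideal of partial derivatives. The contact group, generated by changes of coordinates and multiplication by units, acts on $R_h$ through a connected algebraic group. The tangent space to the orbit of $j^hf$ is the image of $(f)+\m(\partial f)$. If $k>\mu$, a germ with Milnor number $\mu$ is determined up to this action by its $k$-jet, and these jets form a locally closed subset $M_\mu$ of $\m^2/\m^{k+1}$. See \cite{GLS}.

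\vspace{.1in}
\noindent{\bf Definition:} An {\it analytic type} is an orbit in $M_\mu$. A {\it $\mu$-constant type} is an irreducible component of $M_\mu$. The {\it codimension} of a type $S$ is $c(S)=\dim R_k-\dim S-n$.
\vspace{.1in}

These notions do not depend on $k$. The codimension of an analytic type is its Tjurina number. For $n=2$ the $\mu$-constant types are the topological types \cite{GLS}.

From now on we fix a nonempty list $\alpha=(S_1,\dots,S_r)$ of types of either kind, and an integer $k$ larger than all their Milnor numbers. We put $c=\sum c(S_i)$. A hypersurface {\it has type $\alpha$} if it has exactly $r$ singular points and they can be numbered so that the $i$th has type $S_i$.

We will use the following three facts.

\begin{enumerate}
\item[(A)] In a small deformation of an isolated critical point, the Milnor numbers of the nearby critical points add up to the original one. If all these points lie on one fiber, there is only one of them \cite{Ga,La,Le}.
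\item[(B)] All germs of a given type have the same multiplicity. For $\mu$-constant types and $n>2$ this is the theorem of Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP}.
\item[(C)] An injective holomorphic map from a reduced complex space of pure dimension $m$ to a manifold of dimension $m$ is an open embedding \cite{GR}.
\end{enumerate}

The barycenter of the critical points, counted with multiplicity, is a trace and so depends holomorphically on the function. In particular the single point in (A) varies holomorphically.

In an analytic space, ``general'' will mean outside a nowhere dense closed analytic subset. Let $Y'\subset Y$ be irreducible analytic sets with $Y'$ nowhere dense. A {\it chart} for $(Y,Y')$ is a polydisc $T$ with coordinates $t,s_1,\dots,s_m$ and a generically submersive holomorphic map $T\to Y$ that sends $T'=\{t=0\}$ generically submersively to $Y'$. Charts exist. One takes the normalized blow up of $Y$ along $Y'$, near a general point of an exceptional divisor dominating $Y'$. We will freely shrink a chart around a general point of $T'$.

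Let $X$ be a smooth connected projective variety of dimension $n$. Let $W^\circ$ be the set of disjoint unions $\zeta_1\sqcup\dots\sqcup\zeta_r\subset X$, where $\zeta_i$ is defined in local coordinates by $(g_i)+\m^{k+1}$ for some $g_i\in S_i$. By (B) the length $N_i$ of $\zeta_i$ depends only on $S_i$. Let $N=\sum N_i$, and let $W$ be the closure of $W^\circ$ in the Hilbert scheme $X^{[N]}$, with its reduced structure.

The jets defining the same scheme as $g_i$ are its multiples by units, and they form a set of dimension $\dim R_k-N_i$. Hence $W$ is irreducible of dimension $N-c$. Every $\zeta\in W$ contains the first order neighborhood of each point of its support, because this is a closed condition that holds on $W^\circ$. So a hypersurface containing $\zeta$ is singular along the support of $\zeta$. A hypersurface $f=0$ of type $\alpha$ contains a distinguished point $\zeta(f)\in W^\circ$, defined by $(f)+\m^{k+1}$ at each singular point.

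\section{Conditions on Families}

This section is local. Let $\Omega$ be a finite disjoint union of coordinate balls in $X$. Let $f_0$ be holomorphic near $\overline\Omega$, and suppose that its only critical points are the centers of the balls and that it vanishes at them.

Fix $K$ larger than $r\dim R_k$ and than the sum of the Milnor numbers of $f_0$. Let $H\ni f_0$ be a finite dimensional space of functions holomorphic near $\overline\Omega$ that maps onto $H^0(\O_Z)$ for every subscheme $Z\subset\Omega$ of length at most $K$. Any finite dimensional space can be enlarged to such an $H$ by adding the functions that are polynomials of degree at most $K$ on each ball. Let $B$ be a ball about $f_0$ in $H$, so small that the critical points of its members stay in a compact subset of $\Omega$. We may recenter this construction at another member of $B$, keeping small balls about some or all of its singular points. It does no harm if $H$ then fails to inject into the functions on the new $\Omega$.

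For $f\in B$, let $\mu(f)$ be the sum of the Milnor numbers of the singular points of $f=0$. Write $\sum e_i(f)z^i$ for the characteristic polynomial of multiplication by $f$ on $H^0(\O_\Omega/(\partial f))$. The $e_i$ are holomorphic on $B$, and $\mu(f)$ is the least $i$ with $e_i(f)\ne0$.

\vspace{.1in}
\noindent{\bf Definition:} A {\it family} is a holomorphic map $F:T\to B$ from a connected manifold, regarded also as a function on $\Omega\times T$. Let $\fa(F)$ be the ideal sheaf generated by $F$ and its derivatives in all directions of $\Omega\times T$. Let $\Q(F)$ be the direct image of $\O/\fa(F)$ on $T$, and let $\ell(F)$ be its generic rank.
\vspace{.1in}

The sheaf $\Q(F)$ is coherent. Its fiber at $p$ is $\O_\Omega/\fa_p(F)$, where $\fa_p(F)$ is generated by the function $F_p$, its partial derivatives, and the image of $dF_p$ in $H$. The colength of $\fa_p(F)$ is at least $\ell(F)$, with equality for general $p$.

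For an irreducible analytic set $Y$ in an open subset of $B$, we define $\fa_f(Y)$ and $\ell(Y)$ from the inclusion of its smooth locus. We let $\mu(Y)$ be the general value of $\mu$ on $Y$. A family that is generically submersive onto $Y$ has $\ell(F)=\ell(Y)$. At a smooth point $f$ of $Y$ we have $T_fY\subset H\cap\fa_f(Y)$, and so
\begin{equation}\label{codim}
\ell(Y)\ \le\ {\rm colength}\ \fa_f(Y)\ \le\ \cod Y .
\end{equation}
If $\ell(Y)=\cod Y$, it follows that $T_fY=H\cap\fa_f(Y)$ at every smooth point.

\begin{lemma}\label{key}
Let $F$ be a family over a polydisc $T$ with coordinates $t,s_1,\dots,s_m$, and let $F'$ be its restriction to $T'=\{t=0\}$. Then $\ell(F')\ge\ell(F)$. If equality holds, then after shrinking $T$ around a general point of $T'$ the following are true. The sheaf $\Q(F)$ is free, $\fa_p(F)=\fa_p(F')$ for $p\in T'$, and near each point of $\Omega\times T$ there is a relation
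\begin{equation}\label{field}
\partial_tF=aF+\sum_j b_j\,\partial_{x_j}F+\sum_l u_l\,\partial_{s_l}F
\end{equation}
with holomorphic coefficients.
\end{lemma}

\noindent{\bf Proof:} Let $\mathcal P$ be the direct image on $T$ of $\O/(F,\partial_xF,\partial_sF)$. Its fiber at $p\in T'$ is $\O_\Omega/\fa_p(F')$. Near a general point of $T'$ we therefore have surjections
$$\O_T^{\,\ell(F')}\rightarrow\mathcal P\rightarrow\Q(F).$$
This gives the inequality. If equality holds, the kernel of the composite is a subsheaf of rank zero of a free sheaf, so it is zero. Then both maps are isomorphisms, and the three assertions follow. $\square$

\vspace{.1in}
Applying the lemma to a chart, we see that $Y'\subset Y$ implies $\ell(Y')\ge\ell(Y)$. Likewise $\ell(F)\ge\ell(Y)$ for any family $F$ with image in $Y$, as one sees by restricting to an open set where $F$ has constant rank.

\begin{lemma}\label{milnor}
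If equality holds in Lemma~\ref{key}, then $\mu(F_p)$ is constant on $T$ near a general point of $T'$. Consequently, if $Y'\subset Y$ and $\mu(Y')>\mu(Y)$, then $\ell(Y')>\ell(Y)$.
\end{lemma}

\noindent{\bf Proof:} Center $T$ at a general point of $T'$, so that (\ref{field}) holds and $\mu(F_p)$ is constant for $p\in T'$. Let $q$ be a singular point of the central hypersurface. Let $C$ be an irreducible component of the germ at $(q,0)$ of the locus $\partial_xF=0$. It is finite over $T$ and has the same dimension. By (A) it suffices to show that $F$ vanishes on $C$.

Since $\mu$ is constant on $T'$, the function $F$ vanishes on $C\cap\{t=0\}$. Suppose that it does not vanish on $C$. At a general point of the divisor $t=0$ on the normalization of $C$, there are coordinates $v,s_1,\dots,s_m$ in which $t=v^g$ and $F$ is a unit times $v^e$, with $g,e\ge1$. On $C$ we have
$$dF=(\partial_tF)\,dt+\sum_l(\partial_{s_l}F)\,ds_l .$$
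Hence the restriction of $\partial_tF$ has order exactly $e-g$ in $v$, while the restrictions of $F$ and $\partial_{s_l}F$ have order at least $e$. This contradicts (\ref{field}). The last assertion follows by taking a chart for $(Y,Y')$. $\square$

\begin{proposition}\label{ideal}
Let $Y$ be an irreducible component of the $\mu$-constant stratum $\{f\in B:\mu(f)=\mu(f_0)\}$. Then $\ell(Y)=\cod Y$. In particular, the tangent space to $Y$ at any smooth point is the intersection of $H$ with an ideal.
\end{proposition}

\noindent{\bf Proof:} We construct irreducible sets $Y_j\supset Y$ of codimension $j$ with $\ell(Y_j)\ge j$, starting from $Y_0=B$. Suppose that $\mu(Y_j)=i<\mu(f_0)$. Then $e_i$ vanishes on $Y$ but not on $Y_j$. Let $Y_{j+1}$ be a component of $Y_j\cap\{e_i=0\}$ containing $Y$. It has codimension $j+1$, and $\mu(Y_{j+1})>i$. So $\ell(Y_{j+1})\ge j+1$ by Lemma~\ref{milnor}. The process stops when $\mu(Y_j)=\mu(f_0)$, and then $Y_j=Y$. Now apply (\ref{codim}). $\square$

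\vspace{.1in}
For $n=2$ this ideal is Wahl's equisingularity ideal \cite{Wa}. Submanifolds of jet space whose tangent spaces are modules were singled out by Mather \cite{Ma}. We do not know a reference for the proposition when $n>2$.

Let $\Sigma$ be the set of $f\in B$ such that $f=0$ has type $\alpha$, and let $\Sb$ be its closure in $B$. Let
$$\I=\{(f,\zeta)\in B\times W:\ \zeta\subset\Omega,\ f|_\zeta=0\},$$
with its natural scheme structure, and let $\pi:\I\to B$ be the projection.

\begin{lemma}\label{stratum}
The map $\pi$ is proper with image $\Sb$, and its fiber over $f\in\Sigma$ is the single point $\zeta(f)$. The set $\Sb$ is analytic of pure codimension $c$, and each of its components $Y$ has $\ell(Y)=c$. Near a point of $\Sigma$ at which $\Sb$ is smooth, we have $\Sigma=\Sb$ and $\pi$ is an isomorphism onto $\Sb$.
\end{lemma}

\noindent{\bf Proof:} By the choice of $H$, the space $\I$ is open in a vector bundle over an open subset of $W$. So it is reduced of pure dimension $\dim H-c$. The support of $\zeta$ lies in the singular locus of $f=0$, hence in a fixed compact subset of $\Omega$, so $\pi$ is proper.

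For $\zeta\in W^\circ$, almost every $f\in H$ vanishing on $\zeta$ has type $S_i$ at the support of $\zeta_i$. By Bertini's theorem it has no other singular point. Thus the pairs $(f,\zeta(f))$ with $f\in\Sigma$ are dense in $\I$, and the image of $\pi$ is $\Sb$.

Let $(f,\zeta)\in\I$ with $f\in\Sigma$, and write it as a limit of such pairs $(f_\nu,\zeta(f_\nu))$. Since $\mu(f_\nu)=\mu(f)$, fact (A) shows that the singular points of $f_\nu=0$ converge bijectively to those of $f=0$. Hence $\zeta$ is contained in the $k$th order neighborhoods of the latter points, and so in $\zeta(f)$. The lengths agree, so $\zeta=\zeta(f)$. It follows that $\Sb$ is analytic of pure codimension $c$.

Now let $f\in\Sigma$ be a smooth point of $\Sb$. Every component of $\Sb$ contains such a point. Let $q_i$ be the singular point of type $S_i$. Let $\Sigma_i$ be the germ at $f$ of the set of functions with a singular point of type $S_i$ near $q_i$. That point must be the barycenter of the critical points near $q_i$. So $\Sigma_i$ is analytic, and it is isomorphic to the preimage of $S_i$ under the submersion
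$$H\times\Omega\to R_k,\qquad (f',x)\mapsto j^k_xf' .$$
Thus $\Sigma_i$ has pure codimension $c(S_i)$ in $H$. The intersection of the $\Sigma_i$ has codimension at most $c$ and lies in $\Sigma$, so it equals the smooth germ $\Sb$. Then $\pi$ is bijective near $f$, and it is an isomorphism by (C).

It remains to compute $\ell$ on this germ. It is a sum of contributions from the $r$ singular points. If $S_i$ is an analytic type, the tangent vectors to $\Sb$ lie in the Tjurina ideal at the $i$th point, so the contribution is $c(S_i)$. If $S_i$ is a $\mu$-constant type, recenter at $f$ and keep only a ball about $q_i$. By (A) the $\mu$-constant stratum is isomorphic to the preimage of $M_\mu$ under the same submersion, so $\Sigma_i$ is a union of its components. Since $\Sb\subset\Sigma_i$, Proposition~\ref{ideal} shows that the contribution is at least $c(S_i)$. Hence $\ell\ge c$, and equality holds by (\ref{codim}). $\square$

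\vspace{.1in}
In the next two lemmas, $Y'$ is a connected locally closed submanifold of $B$ that is contained in $\Sb$ and has $\ell(Y')\le c$. By Lemmas~\ref{key} and~\ref{stratum} we then have $\ell(Y')=c$. We may replace $Y'$ by any connected open subset and shrink $B$ so that $Y'$ is closed.

\begin{lemma}\label{smooth}
The manifold $Y'$ is not contained in the singular locus of $\Sb$.
\end{lemma}

\noindent{\bf Proof:} Suppose that it is. Shrinking $Y'$, choose a subspace $U\subset H$ of dimension $c$ that is complementary to $H\cap\fa_f(Y')$ for all $f\in Y'$. Consider
$$\mathcal R=\{(f_1,f_2)\in\Sb\times\Sb:\ f_1-f_2\in U\}.$$
If $\mathcal R$ coincided with the diagonal near $(f,f)$, then $\Sb\to H/U$ would be injective near $f$, and $\Sb$ would be smooth at $f$ by (C). So the diagonal copy of $Y'$ lies in a component $\mathcal R_1$ of $\mathcal R$ that is not contained in the diagonal.

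A chart for $(\mathcal R_1,Y')$ gives two different families $F,G:T\to\Sb$ that agree on $T'$ and map it generically submersively to $Y'$. Centering at a general point of $T'$, we can write
$$F-G=t^eE,\qquad e\ge1,\quad E:T\to U,\quad E_0\ne0 .$$
Both $\ell(F)$ and $\ell(G)$ are at least $c$, while the common restriction to $T'$ has $\ell=c$. So the equality case of Lemma~\ref{key} applies to both families.

Near any point $(q,0)$, relation (\ref{field}) for $F$ gives an operator
$$\delta=\partial_t-a-\sum b_j\partial_{x_j}-\sum u_l\partial_{s_l}$$
with $\delta F=0$. Hence
$$t^{e-1}(eE+t\,\delta E)=\delta(t^eE)=-\delta G\in\fa(G).$$
Since $\Q(G)$ is free, we can cancel $t^{e-1}$. Restricting to the center of $T$, we find that $E_0$ lies in $\fa_0(G)=\fa_{G_0}(Y')$ near every $q$. This contradicts the choice of $U$. $\square$

\begin{lemma}\label{type}
The manifold $Y'$ meets $\Sigma$.
\end{lemma}

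\noindent{\bf Proof:} This is clear if $Y'$ contains an open subset of $\Sb$. Otherwise let $F:T\to Y$ be a chart for $(Y,Y')$, where $Y$ is a component of $\Sb$ containing $Y'$. We are in the equality case of Lemma~\ref{key}, and the points $p$ with $F_p\in\Sigma$ are dense in $T$.

By Lemma~\ref{milnor} and (A), after shrinking $T$ the singular points of $F_p=0$ are $r$ holomorphic sections $q_i(p)$, each with constant Milnor number. There are only finitely many ways to number them. So, for one numbering, the $k$-jet at $q_i(p)$ lies in $S_i$ for all $i$ on a set that is dense in some open subset of $T$. It then lies in the closure of $S_i$ for all $p$, and in $S_i$ for general $p$. A $\mu$-constant type is closed in $M_\mu$, so in that case the jet lies in $S_i$ for all $p$. It remains to show, when $S_i$ is an analytic type, that the jet lies in $S_i$ for general $p\in T'$.

Translate the coordinates so that $q_i(p)=0$ for all $p$. This changes $\partial_tF$ and $\partial_{s_l}F$ by combinations of the $\partial_{x_j}F$, so we still have a relation (\ref{field}). We now write $\m$ for the ideal $(x_1,\dots,x_n)$ on $\Omega\times T$. The vector field
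$$\partial_t-\sum b_j\partial_{x_j}-\sum u_l\partial_{s_l}$$
is tangent to the hypersurface $F=0$. It is therefore tangent to its singular locus, which is $x=0$. Thus $b_j\in\m$.

Let $O_h$ be the orbit in $R_h$ of the $h$-jets of germs of type $S_i$. We show by induction on $h\le k$ that $j^hF_p\in O_h$ for general $p\in T'$. This is trivial for $h=1$. Assume it for $h-1$, and center $T$ at such a point. An orbit is open in its closure, so $j^{h-1}F_p\in O_{h-1}$ for all nearby $p$. Put $\mathfrak t=(F)+\m(\partial_xF)$. The tangent spaces to $O_{h-1}$ have constant dimension, so $\partial_{s_l}F\in\mathfrak t+\m^h$ with holomorphic coefficients. Therefore
$$\m\,\partial_{s_l}F\subset\mathfrak t+\m^{h+1}.$$
Let $w=\partial_t-\sum u_l(0,p)\,\partial_{s_l}$, a vector field on $T$. Since $u_l-u_l(0,p)\in\m$, relation (\ref{field}) gives
$$w(F)\in\mathfrak t+\m^{h+1}.$$
This says that the derivative of $j^hF$ along $w$ is obtained by applying to $j^hF$ a holomorphically varying element of the Lie algebra of the contact group. Integrating, we see that $j^hF$ stays in one orbit along each integral curve of $w$. The integral curves through $T'$ fill an open subset of $T$, whose general point has $j^hF_p\in O_h$. So some point of $T'$ has this property, and hence the general one does. The case $h=k$ proves the lemma. $\square$

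\begin{theorem}\label{local}
Let $Y'\subset\Sb$ be a connected locally closed submanifold of $B$ with $\ell(Y')\le c$. Then $Y'$ contains a point of $\Sigma$ at which $\Sb$ is smooth.
\end{theorem}

\noindent{\bf Proof:} By Lemma~\ref{smooth}, some open subset of $Y'$ avoids the singular locus of $\Sb$. Apply Lemma~\ref{type} to it. $\square$

\section{Vector Bundles on Hilbert Schemes}

Let $L$ be a line bundle on $X$, and let $V\subset H^0(X,L)$ be a subspace, with associated linear series $|V|$. Recall that $V$ is {\it $c$-very ample} if every subscheme of length $c+1$ imposes independent conditions on $V$. The {\it singular scheme} of a divisor is defined by its local equation and the partial derivatives of that equation.

\vspace{.1in}
\noindent{\bf Definition:} Say that $V$ is {\it adequate in codimension $c$} if $\dim|V|\ge c$ and the following two conditions hold.
\begin{enumerate}
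\item[(i)] The divisors with non-isolated singularities have codimension greater than $c$ in $|V|$.
\item[(ii)] If $D\in|V|$ has isolated singularities, then every subscheme of length at most $c+1$ of its singular scheme imposes independent conditions on $V$.
\end{enumerate}

\begin{lemma}\label{sard}
Let $Y\subset V\setminus\{0\}$ be an irreducible subvariety. For general $f\in Y$, every element of $T_fY$ vanishes at all the singular points of $f=0$. In particular, a $c$-very ample $V$ is adequate in codimension $c$.
\end{lemma}

\noindent{\bf Proof:} Consider the total space of the family of divisors over the smooth locus of $Y$. By generic smoothness, a general fiber is smooth wherever the total space is. So each singular point of a general fiber is a singular point of the total space, which is the first assertion. If the general fiber has infinitely many singular points and $V$ is $c$-very ample, then $c+1$ of them show that $Y$ has codimension at least $c+1$. The other conditions are immediate. $\square$

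\vspace{.1in}
Suppose that $f_0\in V$ defines a singular divisor with isolated singularities. Choose small balls about all its singular points and trivialize $L$ on them. We are then in the situation of Section 3, and we may take $H$ to contain $V$. For $B$ small, the divisors of the members of $V\cap B$ are smooth outside $\Omega$.

\begin{lemma}\label{bound}
Assume {\rm (ii)}. If $Y'\subset V\cap B$ is a connected submanifold of codimension at most $c$ in $V$, then $\ell(Y')\le c$.
\end{lemma}

\noindent{\bf Proof:} Otherwise, for $f\in Y'$ the ideal $\fa_f(Y')$ lies in an ideal of colength $c+1$. That ideal defines a subscheme of the singular scheme of $f=0$, and $T_fY'$ vanishes on this subscheme. By (ii), $T_fY'$ has codimension at least $c+1$ in $V$. $\square$

\vspace{.1in}
Let $L^{[N]}$ be the tautological bundle on $X^{[N]}$, whose fiber at $\zeta$ is $H^0(L|_\zeta)$. Put
$$P_\alpha(X,L)=\int_W c_{N-c}(L^{[N]}).$$
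Rennemo \cite[Theorem 1.1]{Re} proves that such an integral is a universal polynomial in the Chern numbers of $(X,L)$ whenever $W$ is a closed geometric subset of $X^{[N]}$. His geometric subsets include the closure of any set of disjoint unions $\zeta_1\sqcup\dots\sqcup\zeta_r$ in which each punctual scheme $\zeta_i$ runs over a constructible union of isomorphism classes \cite[Section 2]{Re}. Our $W$ is of this form, so $P_\alpha$ is a universal polynomial. By the next theorem it counts divisors of type $\alpha$ for all sufficiently ample $L$. It is therefore the polynomial of \cite{LT,Re} for the types considered there.

\begin{theorem}\label{count}
If $V$ is adequate in codimension $c$, then a general $\P^c\subset|V|$ contains exactly $P_\alpha(X,L)$ divisors of type $\alpha$.
\end{theorem}

\noindent{\bf Proof:} Let $\I_V\subset|V|\times W$ be the scheme of pairs $(D,\zeta)$ with $\zeta\subset D$. It is the zero scheme of a section of $\O(1)\boxtimes L^{[N]}$. Let $Y$ be an irreducible component of $\I_V$ whose image in $|V|$ has codimension at most $c$, and let $Y^\circ$ be the part of $Y$ that lies on no other component. By (i), the image of $Y^\circ$ contains a smooth dense open subset consisting of divisors with isolated singularities. Take a point $f_0$ of the cone over this subset, and a small neighborhood $Y'$ of $f_0$ in the cone.

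Every member of $Y'$ vanishes on some $\zeta\in W$. The support of $\zeta$ consists of singular points, so it lies in $\Omega$. Thus $Y'\subset\Sb$. By Lemma~\ref{bound} and Theorem~\ref{local}, $Y'$ contains a point $f\in\Sigma$ at which $\Sb$ is smooth.

By Lemma~\ref{stratum} and (\ref{codim}), the tangent space $T_f\Sb$ is the intersection of $H$ with an ideal of colength $c$ that contains $f$ and its partial derivatives. By (ii), $V$ meets $\Sb$ transversely at $f$. Now the pullback of $\I_V$ to $V\cap B$ is the scheme-theoretic preimage of $V$ under $\pi$, and $\pi$ is an isomorphism onto $\Sb=\Sigma$ near $f$. Hence, over a neighborhood of the divisor of $f$, the scheme $\I_V$ maps isomorphically onto a smooth subvariety of codimension $c$ in $|V|$ consisting of divisors of type $\alpha$.

The unique point over the divisor of $f$ lies in $Y^\circ$. So $\I_V$ is generically reduced along $Y$, and $Y$ maps birationally onto a subvariety of codimension $c$ whose general member has type $\alpha$. No other component has the same image.

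A general $\P^c$ misses the images of the remaining components. It meets the images of the components just described transversely, at general points. So the section of $\O(1)\boxtimes L^{[N]}$ on $\P^c\times W$ has finitely many zeros, all reduced, and they lie over distinct divisors of type $\alpha$. Conversely, each divisor $f=0$ of type $\alpha$ in $\P^c$ gives a zero, since it contains $\zeta(f)$. As $\P^c\times W$ has dimension $N$, the number of zeros is
$$\int_{\P^c\times W}c_N(\O(1)\boxtimes L^{[N]})=\int_Wc_{N-c}(L^{[N]}).\qquad\square$$

\begin{corollary}\label{ample}
If $V$ is $c$-very ample, then a general $\P^c\subset|V|$ contains exactly $P_\alpha(X,L)$ divisors of type $\alpha$.
\end{corollary}

\noindent{\bf Proof:} Combine Lemma~\ref{sard} and Theorem~\ref{count}. $\square$

\vspace{.1in}
The usual criterion for realizing local deformations globally asks that the whole singular scheme of $D$ impose independent conditions. In the following criterion only the codimension of the target matters.

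\begin{corollary}\label{global}
Assume {\rm (ii)}, and let $D\in|V|$ have isolated singularities. Suppose that the germ of $D$ along its singular points has arbitrarily small deformations of type $\alpha$. Then $D$ is a limit of divisors of type $\alpha$ in $|V|$.
\end{corollary}

\noindent{\bf Proof:} Let $f_0$ define $D$. The schemes $\zeta$ attached to the deformations have a limit point in $W$, and it is contained in $D$. So $f_0\in\Sb$. Each component of $V\cap\Sb$ through $f_0$ has codimension at most $c$ in $V$. Apply Lemma~\ref{bound} and Theorem~\ref{local} to open pieces of its smooth locus that approach $f_0$. $\square$

\section{Some Hilbert Functions}

In this section $X=\P^n$ and $V=H^0(\O(d))$ with $d\ge2$. Put
$$\theta=2d-2\ \ (n=2),\qquad\theta=3d-4\ \ (n=3),\qquad\theta=4d-6\ \ (n\ge4).$$
We will show that $V$ is adequate in every codimension up to $\theta$. The bound in the first lemma, applied to the whole singular scheme, is due to du Plessis and Wall \cite{dPW}, who also use Gorenstein algebras. We need it for subschemes.

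We use the theorems of Macaulay and Gotzmann \cite[4.2.10, 4.3.3]{BH} in the following form. Suppose that a homogeneous ideal $J$ has codimension $h\le j$ in degree $j$. Then it has codimension at most $h$ in degree $j+1$. If equality holds, the ideal generated by $J_j$ has codimension $h$ in every degree from $j$ on.

\begin{lemma}\label{gorenstein}
Let $Z\subset\P^n$ be a finite scheme of length at most $4d-5$. Suppose that the forms of degree $d-1$ vanishing on $Z$ have only finitely many common zeros. Then $Z$ imposes independent conditions on forms of degree $d$.
\end{lemma}

\noindent{\bf Proof:} Let $y$ be a linear form vanishing at none of these zeros, and let $A$ be the homogeneous coordinate ring of $Z$ modulo $y$. Its dimension is the length of $Z$. If $Z$ imposes dependent conditions in degree $d$, then $A_{d+1}\ne0$. In that case choose a nonzero linear function $\lambda$ on $A_{d+1}$, and extend it by zero to $A$. The quotient of $A$ by $\{a:\lambda(aA)=0\}$ is a graded Gorenstein algebra. Its Hilbert function satisfies $h_j=h_{d+1-j}>0$ for $0\le j\le d+1$. Write this algebra as the coordinate ring of the hyperplane $y=0$ modulo an ideal $J$. For $j\ge d-1$, the forms in $J_j$ have no common zero.

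Suppose that $d-2\le j\le d$ and $h_j\le j$. We claim that $h_{j+1}<h_j$. Otherwise $J_{j+1}$ is generated by $J_j$, and the ideal generated by $J_j$ has codimension $h_j>0$ in all large degrees. Then the forms in $J_{j+1}$ have a common zero, which is impossible.

Starting from $h_{d+1}=1$, we obtain $h_d\ge2$, then $h_{d-1}\ge3$ if $d\ge3$, and then $h_{d-2}\ge4$ if $d\ge5$. By Macaulay's bound, $h_j\ge4$ for $3\le j\le d-2$. By symmetry, $\sum h_j$ is at least $6$ for $d=2$, at least $9$ for $d=3$, and at least $12+4(d-4)$ for $d\ge4$. In each case the length of $Z$ is at least $4d-4$, a contradiction. $\square$

\begin{lemma}\label{nonisolated}
The hypersurfaces of degree $d$ with non-isolated singularities have codimension greater than $\theta$.
\end{lemma}

\noindent{\bf Proof:} Let $Y$ be a component of this locus. Let $C$ be an irreducible curve in the singular locus of a general member, and let $h_C$ be its Hilbert function. By Lemma~\ref{sard},
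\begin{equation}\label{tangent}
\cod Y\ge h_C(d).
\end{equation}
If $\deg C\ge4$, a general hyperplane section gives
$$h_C(j)-h_C(j-1)\ge\min(j+1,4).$$
Then $h_C(d)\ge4d-2>\theta$.

So we may assume that the general member is singular along a curve $C$ of one of four kinds: a line, a conic, a plane cubic or a twisted cubic. Let $C$ span a $\P^s$, in which the curves of its kind form a family of dimension $\phi$. If a form is singular along $C$, then its restriction to $\P^s$ vanishes on $C$, and so do the restrictions of its $n-s$ normal derivatives. These restrictions can be prescribed independently. The $\P^s$ moves in a Grassmannian of dimension $(n-s)(s+1)$, so
\begin{equation}\label{incidence}
\cod Y\ge h_C(d)-\phi+(n-s)\bigl(h_C(d-1)-s-1\bigr).
\end{equation}
The two bounds are as follows.

\vspace{.1in}
\begin{center}
\begin{tabular}{|l|c|c|l|l|}\hline
$C$ & $s$ & $\phi$ & bound (\ref{tangent}) & bound (\ref{incidence})\\ \hline
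line & 1 & 0 & $d+1$ & $n(d-2)+3$\\ \hline
conic & 2 & 5 & $2d+1$ & $(n-1)(2d-4)$\\ \hline
plane cubic & 2 & 9 & $3d$ & $3d-9+(n-2)(3d-6)$\\ \hline
twisted cubic & 3 & 12 & $3d+1$ & $3d-11+(n-3)(3d-6)$\\ \hline
\end{tabular}
\end{center}
\vspace{.1in}

For a line, (\ref{incidence}) exceeds $\theta$. For a conic, (\ref{tangent}) exceeds $\theta$ unless $n=3$ and $d\ge5$, or $n\ge4$ and $d\ge4$. In those cases (\ref{incidence}) is at least $4d-8$ and $6d-12$ respectively, which suffices. For the cubics, (\ref{tangent}) exceeds $\theta$ unless $n\ge4$ and $d\ge6$. In that case (\ref{incidence}) is at least $6d-17\ge4d-5$. $\square$

\begin{theorem}\label{threshold}
If $c\le\theta$, then a general $c$-dimensional linear series of hypersurfaces of degree $d$ in $\P^n$ contains exactly $P_\alpha(\P^n,\O(d))$ hypersurfaces of type $\alpha$.
\end{theorem}

\noindent{\bf Proof:} Lemma~\ref{nonisolated} gives (i), and also $\dim|V|>c$. The singular scheme of a hypersurface is cut out by forms of degree $d-1$, and $c+1\le4d-5$. So Lemma~\ref{gorenstein} gives (ii). Now apply Theorem~\ref{count}. $\square$

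\vspace{.1in}
A general hypersurface singular along a given line is singular nowhere else. Hence the hypersurfaces singular along some line have codimension exactly $n(d-2)+3$. This equals $\theta+1$ for $n\le4$, so in those dimensions condition (i) fails beyond $\theta$.

\section{Examples}

\begin{example}
Let $\alpha$ consist of $\delta$ nodes, so that $c=\delta$. On a surface, Corollary~\ref{ample} recovers the bound of \cite{KST}. On the plane, Theorem~\ref{threshold} recovers the bound of \cite{KS}. In higher dimensions we find that $\delta$-very ampleness still suffices. In particular, the number of $\delta$-nodal surfaces of degree $d$ in $\P^3$ is given by the universal polynomial for all $d\ge(\delta+4)/3$.
\end{example}

\begin{example}
For plane curves with one singularity of type $A_3$, $A_4$ or $A_5$, the formulas of \cite{Ru} specialize to
$$50d^2-192d+168,\qquad180d^2-840d+900,\qquad630d^2-3420d+4302 .$$
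Take $d=3$, so that $\theta=4$. The first two values are $42$ and $0$, and Theorem~\ref{threshold} says that they are correct. Indeed, a cubic with a tacnode is a conic together with a tangent line, and there are $2\binom65+2\binom62=42$ of these through six general points. No cubic has an $A_4$. The third value is $-288$. So the theorem does not extend to $c=2d-1$ for plane curves.
\end{example}

\begin{example}
For every $\delta\ge1$, $(\delta-1)$-very ampleness is not enough to count $\delta$-nodal curves. On the Hirzebruch surface $\F_2$, let $E$ be the negative section and $\Phi$ a fiber. For $a>\delta$, let
$$L=a(E+2\Phi)+(\delta-1)\Phi .$$
This is $\delta-1$ times the very ample class $E+3\Phi$ plus a base point free class, so it is $(\delta-1)$-very ample. The pair $(\F_2,L)$ deforms to $\P^1\times\P^1$ with the bundle $\O(a,a+\delta-1)$. That bundle is $\delta$-very ample, so it has $P_\alpha$ curves with $\delta$ nodes in a general $\P^\delta$. All $\delta$-nodal curves in these two series are irreducible.

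The formula of Abramovich, Bertram and Vakil \cite{Va} expresses the number of irreducible curves of genus $g$ on $\P^1\times\P^1$ through general points as
$$\sum_{j\ge0}\binom{L\cdot E+2j}{j}N^g(L-jE),$$
where $N^g$ is the corresponding number on $\F_2$. Here $g$ is $\delta$ less than the arithmetic genus of $L$, so it equals the arithmetic genus of $L-E$. The term $j=1$ is therefore $\delta+1$, and the later terms vanish. Thus the true count on $\F_2$ is $P_\alpha-(\delta+1)$.
\end{example}

\begin{example}
Let $D\subset\P^n$ be any hypersurface of degree $d$ with isolated singularities, and let $c\le4d-6$. By Lemma~\ref{gorenstein} and Corollary~\ref{global}, if the singularities of $D$ deform locally to type $\alpha$, then $D$ deforms to a hypersurface of degree $d$ and type $\alpha$. No bound on the Tjurina number of $D$ is needed. For a union of $d$ concurrent lines in the plane, that number is $(d-1)^2$.
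\end{example}

\begin{thebibliography}{MMSS}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem[BM]{BM} S. Basu and R. Mukherjee, Counting curves in a linear system with upto eight singular points, arXiv:1909.00772.

\bibitem[dPW]{dPW} A. A. du Plessis and C. T. C. Wall, Singular hypersurfaces, versality, and Gorenstein algebras, J. Algebraic Geom. 9 (2000), 309--322.

\bibitem[FP]{FP} J. Fern\'andez de Bobadilla and T. Pe{\l}ka, Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families, Ann. of Math. 200 (2024), 153--299.

\bibitem[Ga]{Ga} A. M. Gabrielov, Bifurcations, Dynkin diagrams, and modality of isolated singularities, Funct. Anal. Appl. 8 (1974), 94--98.

\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to Singularities and Deformations}, Springer, 2007.

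\bibitem[Go]{Go} L. G\"ottsche, A conjectural generating function for numbers of curves on surfaces, Comm. Math. Phys. 196 (1998), 523--533.

\bibitem[GR]{GR} H. Grauert and R. Remmert, \emph{Coherent Analytic Sheaves}, Springer, 1984.

\bibitem[Ka]{Ka} M. Kazarian, Multisingularities, cobordisms, and enumerative geometry, Russian Math. Surveys 58 (2003), 665--724.

\bibitem[Ke]{Ke} D. Kerner, Enumeration of singular algebraic curves, arXiv:math/0407358.

\bibitem[Kl]{Kl} S. L. Kleiman, Curve counting \`a la G\"ottsche, arXiv:1302.1439.

\bibitem[KP]{KP} S. L. Kleiman and R. Piene, Enumerating singular curves on surfaces, Contemp. Math. 241 (1999), 209--238.

\bibitem[KS]{KS} S. L. Kleiman and V. V. Shende, On the G\"ottsche threshold, with an appendix by I. Tyomkin, arXiv:1204.6254.

\bibitem[KST]{KST} M. Kool, V. Shende and R. P. Thomas, A short proof of the G\"ottsche conjecture, Geom. Topol. 15 (2011), 397--406.

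\bibitem[La]{La} F. Lazzeri, A theorem on the monodromy of isolated singularities, Ast\'erisque 7--8 (1973), 269--275.

\bibitem[Le]{Le} L\^e D\~ung Tr\'ang, Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e, Indag. Math. 35 (1973), 403--409.

\bibitem[LT]{LT} J. Li and Y.-J. Tzeng, Universal polynomials for singular curves on surfaces, arXiv:1203.3180.

\bibitem[Ma]{Ma} J. N. Mather, Generic projections, Ann. of Math. 98 (1973), 226--245.

\bibitem[MMSS]{MMSS} H. Markwig, T. Markwig, K. Shaw and E. Shustin, Tropical floor plans and enumeration of complex and real multi-nodal surfaces, arXiv:1910.08585.

\bibitem[Re]{Re} J. V. Rennemo, Universal polynomials for tautological integrals on Hilbert schemes, Geom. Topol. 21 (2017), 253--314; arXiv:1205.1851.

\bibitem[Ru]{Ru} H. Russell, Counting singular plane curves via Hilbert schemes, Adv. Math. 179 (2003), 38--58.

\bibitem[Tz]{Tz} Y.-J. Tzeng, A proof of the G\"ottsche--Yau--Zaslow formula, arXiv:1009.5371.

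\bibitem[Va]{Va} R. Vakil, Counting curves on rational surfaces, Manuscripta Math. 102 (2000), 53--84.

\bibitem[Wa]{Wa} J. Wahl, Equisingular deformations of plane algebroid curves, Trans. Amer. Math. Soc. 193 (1974), 143--170.

\end{thebibliography}

\end{document}
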